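\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Deformed Dunkl operators and many-body Hamiltonians]{Strichartz estimates for deformed Dunkl operators and many-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global Strichartz estimates for two deformations of the Dunkl Laplacian $\Delta_k$ for which no general pointwise dispersive estimate is available. The first is the operator $|x|^{2-a}\Delta_k$ of Ben Sa\"{\i}d, Kobayashi and {\O}rsted. We solve their problem on its Schr\"odinger and wave equations: on $\R^N$, $N\ge2$, the estimates hold if and only if $a(N-2+2\gamma_*)\le2(N-2+2\gamma)$. Here $\gamma$ is the total multiplicity of the walls, and $\gamma_*$ is the largest total multiplicity of the walls through a ray. The second deformation replaces the Calogero--Moser interactions by arbitrary many-body potentials bounded by $C|y|^{-2}$. Assuming only that the energy controls the kinetic energy, we prove a resolvent estimate uniform in all energies, global Kato smoothing, and Strichartz estimates including the Schr\"odinger endpoint. No smallness, regularity or repulsivity is needed. In particular, these estimates hold for any number of particles in $\R^3$ with non-negative pair potentials of this size.
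\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A free quantum particle spreads out, and the Strichartz estimates measure this spreading in space-time norms. Their usual proof rests on the boundedness of the Fourier kernel. It applies equally to the Dunkl Laplacian $\Delta_k$ of a root system $\mathcal R$, because the Dunkl kernel is bounded too.

This article treats two deformations of $\Delta_k$ for which that argument breaks down. One is the operator $|x|^{2-a}\Delta_k$ introduced by Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO}, who proposed the Strichartz estimates for its Schr\"odinger and wave equations as a problem. The other starts from the fact that, on invariant functions, $-\Delta_k$ is formally conjugate to the Calogero--Moser Hamiltonian
\begin{equation}\label{CM}
-\Delta+\sum_{\alpha\in\mathcal R^+}\frac{g_\alpha}{\ip{\alpha,x}^2},\qquad g_\alpha=k_\alpha(k_\alpha-1)|\alpha|^2 .
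\end{equation}
If we allow arbitrary interactions of at most this size, along subspaces of higher codimension as well, we lose integrability and arrive at the many-body Schr\"odinger operator.

Our results are:
\begin{itemize}
\item[--] a necessary and sufficient condition on $(k,a)$ for the Strichartz estimates (Theorem \ref{A}),
\item[--] a uniform resolvent estimate for many-body Hamiltonians with large interactions (Theorem \ref{B}),
\item[--] global Strichartz estimates for these Hamiltonians (Theorem \ref{C}).
\end{itemize}

\subsection{The deformation parameter $a$}
Let $\mathcal R\subset\R^N$, $N\ge2$, be a reduced root system with Coxeter group $\mathfrak C$, let $k\ge0$ be a multiplicity function, and let $a>0$. Lebesgue spaces are taken with respect to $|x|^{a-2}\prod_{\alpha\in\mathcal R}|\ip{\alpha,x}|^{k_\alpha}dx$. The unitary representation of $\widetilde{SL(2,\R)}$ constructed in \cite{BKO} provides a self-adjoint operator and the Laguerre semigroup,
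\[
L=-|x|^{2-a}\Delta_k,\qquad \mathcal I_{k,a}(z)=\exp\bigl(-\tfrac za(L+|x|^a)\bigr).
\]
We set
\[
\gamma=\sum_{\alpha\in\mathcal R^+}k_\alpha,\qquad
\gamma_*=\max_{x\ne0}\sum_{\alpha\in\mathcal R^+,\ \alpha\perp x}k_\alpha,\qquad
D=\frac{2(N+2\gamma+a-2)}{a}.
\]
The number $D$ is the dimension dictated by scaling, while $N+2\gamma_*$ is the largest local dimension of the measure away from the origin.

\begin{thmalph}[see Section \ref{s4}]\label{A}
Let $2\le p\le\infty$ and $2<q<\infty$.

{\upshape 1)} Let $\beta>0$, and put $d=D$ if $\beta\ne1$, $d=D-1$ if $\beta=1$. Suppose $\frac2p+\frac dq\le\frac d2$, and put $\sigma=D(\frac12-\frac1q)-\frac\beta p$. Then
\begin{equation}\label{StrA}
\|e^{-itL^{\beta/2}}f\|_{L^p(\R;L^q)}\le C\|L^{\sigma/2}f\|_{L^2}
\end{equation}
holds if and only if $N+2\gamma_*\le D$, that is,
\begin{equation}\label{crit}
a(N-2+2\gamma_*)\le2(N-2+2\gamma).
\end{equation}

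{\upshape 2)} If $\frac2p+\frac Dq=\frac D2$, then \eqref{crit} is also necessary and sufficient for
\[
\|\mathcal I_{k,a}(it)f\|_{L^p((-\frac\pi2,\frac\pi2);L^q)}\le C\|f\|_{L^2}.
\]
\end{thmalph}

The Schr\"odinger equation is $\beta=2$, and the wave equation is $\beta=1$. The cases $a=1$ and $a=2$ were studied by Ben Sa\"{\i}d \cite{BS} and Mejjaoli \cite{Me1,Me2}. The case $N=2$, $k\equiv0$ is a flat cone, treated in \cite{Fo,BFM}. The strongest earlier result is that of Taira and Tamori \cite{TT}. Besides the case $N=1$, they proved the Schr\"odinger estimates for $a\le1$, and for $1<a<2$ when $k\equiv0$. In the latter range the pointwise dispersive estimate is false if $N\ge3$, as follows from \cite{Ta}. They left open the optimality and the wave and fractional equations, and they expected the estimates to fail for $a>2$.

Condition \eqref{crit} holds for all $a\le2$. If $\mathcal R$ spans $\R^N$ and $k>0$, it also holds beyond $a=2$. For the dihedral group of order $2m$ in the plane, with constant $k>0$, it reads $a\le2m$.

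\subsection{Many-body Hamiltonians}
Let $\A$ be a finite set of non-zero subspaces $P\subset\R^n$ with $\dim P\ne2$. We write $x^P$ for the orthogonal projection of $x$ to $P$, and set
\[
\Omega=\{x: x^P\ne0\text{ for all }P\in\A\},\qquad A(x)=\Bigl(\sum_{P\in\A}|x^P|^{-2}\Bigr)^{1/2}.
\]
Let $V(x)=\sum_{P\in\A}V_P(x^P)$ with real measurable $V_P$. We assume that, for some $M\ge1$,
\begin{itemize}
\item[(H1)] $|V_P(y)|\le M|y|^{-2}$ for all $P\in\A$,
\item[(H2)] $h(u):=\int(|\nabla u|^2+V|u|^2)\,dx\ge M^{-1}\int|\nabla u|^2dx$ for all $u\in C_c^\infty(\Omega)$.
\end{itemize}
By Hardy's inequality $h$ is a closed form on $H^1_0(\Omega)$. Let $H=-\Delta+V$ be the associated operator, and $H_0$ the one with $V=0$. The choice of $H^1_0(\Omega)$ imposes a Dirichlet condition on $P^\perp$ if $\dim P=1$, and no condition if $\dim P\ge3$.

\begin{thmalph}[see Section \ref{s5}]\label{B}
There is $C$, depending only on $\A$ and $M$, such that
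\begin{equation}\label{res}
\|A(H-z)^{-1}A\|_{L^2\to L^2}\le C\qquad\text{for all }z\in\mathbb C\setminus\R .
\end{equation}
Consequently $\|Ae^{-itH}f\|_{L^2(\R\times\R^n)}\le C'\|f\|_{L^2}$, and $e^{itH}e^{-itH_0}$ converges strongly to unitary operators as $t\to\pm\infty$.
\end{thmalph}

\begin{thmalph}[see Section \ref{s6}]\label{C}
Suppose that the lines in $\A$, if there are any, are the root lines of a root system.

{\upshape 1)} If $2\le p\le\infty$, $q<\infty$ and $\frac2p+\frac nq=\frac n2$, then
\[
\|e^{-itH}f\|_{L^p(\R;L^q(\R^n))}\le C\|f\|_{L^2}.
\]

{\upshape 2)} If $n\ge2$, $p>2$, $q<\infty$ and $\frac2p+\frac{n-1}q\le\frac{n-1}2=\frac1p+\frac nq$, then
\[
\|e^{it\sqrt H}f\|_{L^p(\R;L^q(\R^n))}\le C\|H^{1/4}f\|_{L^2}.
\]
The constants depend only on $\A$, $M$ and the exponents.
\end{thmalph}

Condition (H2) is automatic when $V\ge0$. Hence both theorems apply to \eqref{CM} with arbitrary, non-invariant couplings $g_\alpha\ge0$. After a linear change of variables they also apply to
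\[
-\sum_{i}\frac{1}{2m_i}\Delta_{x_i}+\sum_{i<j}V_{ij}(x_i-x_j),\qquad x_i\in\R^3,\quad 0\le V_{ij}(y)\le M|y|^{-2},
\]
for any number of particles, any masses and any $M$. Among non-negative $H$, condition (H2) is necessary for \eqref{res}, since the limit $z\uparrow0$ gives $A^2\le CH$. Systems with bound states, Coulomb tails, and the case $\dim P=2$ are not treated here.

For small interactions, Kato smoothing is due to Iorio and O'Carroll \cite{IO}, and Strichartz estimates to Hong \cite{Ho}. For a single large potential see \cite{RS,BPST}. For large many-body interactions one knows the limiting absorption principle away from thresholds \cite{PSS} and asymptotic completeness \cite{La,SS}; for the stationary theory see \cite{Si}. The weights in \cite{PSS} decay in all directions. In contrast, $A$ does not decay along the collision subspaces, and \eqref{res} is uniform down to the threshold. To our knowledge, global Strichartz estimates for many-body Hamiltonians were known only for small or explicitly solvable interactions.

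\subsection{Methods}
Both proofs split the evolution into finitely many pieces, each of which feels only the walls through one ray.

For Theorem \ref{A} we cut Schl\"afli's integral for the Bessel function into short arcs. Each arc has its own dispersive estimate, even when their sum has none. This use of microlocalized propagators comes from Hassell--Zhang \cite{HZ} and Zhang--Zheng \cite{ZZ}. The new input is a regularity theorem for R\"osler's measures, where $\gamma_*$ appears (Proposition \ref{reg}). For related decay estimates of the Dunkl kernel see \cite{RJ,Lan}.

Theorem \ref{B} is proved by induction on the dimension. A Morawetz estimate controls the non-radial part of the motion, much as in Yafaev's scattering theory \cite{Ya}. It misses by a logarithm what is needed to localize to a cone. We remove this loss by splitting according to the momentum along the axis of the cone, which the subsystem conserves (Proposition \ref{transfer}). We also borrow dyadic gluing from \cite{ST}, the weighted virial argument from \cite{FH}, the passage from smoothing to Strichartz estimates from \cite{RS,BPST}, and the treatment of the endpoint from \cite{IK}.

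\medbreak
\noindent\textbf{Notation.} $\ip x=(1+|x|^2)^{1/2}$, $\R_+=(0,\infty)$ and $B_R=\{|x|<R\}$. The symbol $\|\cdot\|$ is the $L^2$-norm or its operator norm. We write $X\lesssim Y$ for $X\le CY$.

\section{Preliminary results}\label{s2}

In Sections \ref{s2}--\ref{s4} we put
\[
b=\frac2a,\qquad \nu=\gamma+\frac{N-2}2,\qquad \nu_*=\gamma_*+\frac{N-2}2 .
\]
Then $D=2b\nu+2$, and \eqref{crit} says $\nu_*\le b\nu$. We have $\nu_*>0$ unless $N=2$ and $k\equiv0$, in which case $\nu=0$.

\subsection{Spherical $k$-harmonics}
Let $S$ be the unit sphere, with the probability measure proportional to $\prod_{\alpha\in\mathcal R}|\ip{\alpha,\omega}|^{k_\alpha}d\omega$. The space $L^2(S)$ is the orthogonal sum of the spaces $\mathcal H_k^m$ of $k$-harmonics of degree $m$. Let $\Lambda$ act on $\mathcal H_k^m$ as the scalar $m+\nu$. We write $V_k$ for Dunkl's intertwining operator, and $R_m=C_m^\nu/C_m^\nu(1)$ for the normalized Gegenbauer polynomial.

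\begin{fact}\label{FH}
{\upshape 1) (\cite{Ro})} For $\omega,\omega'\in S$ there is a probability measure $\varpi_{\omega,\omega'}$ on $[-1,1]$ such that $V_k[F(\ip{\cdot,\omega'})](\omega)=\int F\,d\varpi_{\omega,\omega'}$ for continuous $F$.

{\upshape 2) (\cite{Xu}, \cite[\S4.2]{BKO})} If $\nu>0$, the operator on $L^2(S)$ with this kernel acts on $\mathcal H_k^m$ as the scalar $c_\nu\int_{-1}^1F(\tau)R_m(\tau)(1-\tau^2)^{\nu-1/2}d\tau$, where $c_\nu>0$.

{\upshape 3) (Mehler--Dirichlet formula)} If $\nu>0$ and $0<\theta<\pi$, then, with $c'_\nu>0$,
\[
R_m(\cos\theta)(\sin\theta)^{2\nu-1}=c'_\nu\int_0^\theta(\cos\phi-\cos\theta)^{\nu-1}\cos((m+\nu)\phi)\,d\phi .
\]
\end{fact}

By 1) and 2), the projection onto $\mathcal H_k^m$ has a kernel of size $O(\ip m^{2\nu})$. Also $e^{-t\Lambda^2}$ preserves positivity, because the ultraspherical heat kernel is positive \cite{KM}. Both statements are elementary if $\nu=0$.

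\subsection{The operator $L$ in polar coordinates}
Put $s=b|x|^{1/b}$ and $\omega=x/|x|$. Up to a constant, the measure becomes the product of $s^{D-1}ds$ and the measure of $S$, and
\[
L=-\partial_s^2-\frac{D-1}{s}\partial_s+\frac{b^2(\Lambda^2-\nu^2)}{s^2}.
\]
By \cite[\S\S4.1, 5.1]{BKO}, the Hankel transform
\[
\mathcal Hg(s)=s^{-b\nu}\int_0^\infty J_{b\Lambda}(s\lambda)g(\lambda)\,\lambda\,d\lambda
\]
is unitary from $\mathcal G=L^2(\R_+,\lambda\,d\lambda;L^2(S))$ onto $L^2$, and it carries multiplication by $\lambda^2$ to $L$.

\begin{lem}\label{LP}
If $2\le q<\infty$ and $u\in L^2$, then $\|u\|_{L^q}^2\lesssim\int_0^\infty\|\tau Le^{-\tau L}u\|_{L^q}^2\,d\tau/\tau$.
\end{lem}

\begin{proof}
By Weber's integral, $e^{-\tau L}$ has the operator-valued kernel
\[
(2\tau)^{-1}(ss')^{-b\nu}e^{-(s^2+s'^2)/4\tau}I_{b\Lambda}(ss'/2\tau).
\]
For $z>0$, $I_\mu(z)$ is a completely monotone function of $\mu^2$ \cite{HW}. So $I_{b\Lambda}(z)$ is a positive mixture of the operators $e^{-t\Lambda^2}$, and $e^{-\tau L}$ preserves positivity. On radial functions it is the Bessel heat semigroup, which preserves constants. Thus $e^{-\tau L}$ is a symmetric diffusion semigroup. As $L$ is injective, the lemma follows from Stein's square function theorem \cite[Ch.~IV]{St} and Minkowski's inequality.
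\end{proof}

\subsection{Two abstract tools}

\begin{fact}[Keel--Tao \cite{KT}]\label{KT}
Let $T(t)$ be uniformly bounded operators from a Hilbert space to $L^2$, with $\|T(t)T(t')^*\|_{L^1\to L^\infty}\lesssim\ip{t-t'}^{-d/2}$. Then $\|T(t)g\|_{L^pL^q}\lesssim\|g\|$ whenever $p\ge2$, $2\le q<\infty$ and $\frac2p+\frac dq\le\frac d2$.
\end{fact}

\begin{fact}[Kato \cite{Ka}; {\cite[Theorem XIII.25]{ReS}}]\label{Kato}
For $H$ self-adjoint and $A$ closed, the following are equivalent, with comparable constants:
\begin{itemize}
\item[(i)] $\|Ae^{-itH}f\|_{L^2L^2}\lesssim\|f\|$;
\item[(ii)] $|\Im z|\,\|A(H-z)^{-1}\|^2\lesssim1$ for $z\notin\R$;
\item[(iii)] $\|A1_I(H)\|^2\lesssim|I|$ for all intervals $I$.
\end{itemize}
They hold if $A(H-z)^{-1}A^*$ is uniformly bounded.
\end{fact}

\section{Short-time waves on the sphere}\label{s3}

\subsection{Regularity of R\"osler's measures}
Let $B^\sigma$ be the Besov space $B^\sigma_{1,\infty}(\R)$. Fix $\varphi$ with $\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $1\le|\xi|\le2$, and put $\varphi_Y=Y\varphi(Y\,\cdot)$. A family of measures $u$ of bounded mass is bounded in $B^\sigma$ exactly when $\|\varphi_Y*u\|_{L^1}\lesssim Y^{-\sigma}$ for $Y\ge1$.

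\begin{prop}\label{reg}
There is $\tau_0\in(0,1)$ such that, for each $\zeta\in C_c^\infty((\tau_0,\infty))$, the measures $\zeta\varpi_{\omega,\omega'}$ $(\omega,\omega'\in S)$ form a bounded subset of $B^{\gamma-\gamma_*}$.
\end{prop}

\begin{proof}
We may assume $\delta:=\gamma-\gamma_*>0$. For $w\in\mathfrak C$ put $\varpi_w=\varpi_{w\omega,\omega'}$ and $c_w=\ip{w\omega,\omega'}$. The Dunkl operators satisfy $\sum x_jT_j=\sum x_j\partial_j+\sum_{\alpha\in\mathcal R^+}k_\alpha(1-r_\alpha)$. Apply this to $V_k[F(\ip{\cdot,\omega'})]$, with $F$ a polynomial. Since $V_k$ preserves degrees and $T_jV_k=V_k\partial_j$, we obtain
\begin{equation}\label{ode}
-\bigl((\tau-c_w)\varpi_w\bigr)'+\gamma\varpi_w=\sum_{\alpha\in\mathcal R^+}k_\alpha\varpi_{r_\alpha w}.
\end{equation}

By compactness there is $\epsilon_0\in(0,1)$ such that, for every $\omega'\in S$, the roots with $|\ip{\alpha,\omega'}|\le\epsilon_0|\alpha|$ do not span $\R^N$. Put $\tau_0=1-\epsilon_0^2/2$ and $\mathcal C=\{w:c_w>\tau_0\}$. If $w$ and $r_\alpha w$ lie in $\mathcal C$, then both $\omega'$ and $r_\alpha\omega'$ are within $\epsilon_0$ of $w\omega$, so $|\ip{\alpha,\omega'}|\le\epsilon_0|\alpha|$. Hence
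\begin{equation}\label{rows}
\sum_{\alpha\in\mathcal R^+,\ r_\alpha w\in\mathcal C}k_\alpha\le\gamma_*\qquad(w\in\mathcal C).
\end{equation}

The assertion is trivial with $B^0$ in place of $B^\delta$. We assume it with $B^\sigma$, $0\le\sigma<\delta$, and prove it with $B^{\min(\delta,\sigma+1/2)}$. Finitely many such steps finish the proof.

By \eqref{ode}, the derivative of $\zeta(\tau-c_w)\varpi_w$ is bounded in $B^\sigma$. So $\zeta(\tau-c_w)\varpi_w$ is bounded in $B^{\sigma+1}$, for every $w$ and every $\zeta$. If $w\notin\mathcal C$ we may divide by $\tau-c_w$, and $\zeta\varpi_w$ is bounded in $B^{\sigma+1}$. For $w\in\mathcal C$, the measures $u_w=\zeta\varpi_w$ therefore satisfy
\[
-\bigl((\tau-c_w)u_w\bigr)'+\gamma u_w=f_w:=\sum_{r_\alpha w\in\mathcal C}k_\alpha u_{r_\alpha w}+e_w ,
\]
where the measures $e_w=\sum_{r_\alpha w\notin\mathcal C}k_\alpha\zeta\varpi_{r_\alpha w}-\zeta'(\tau-c_w)\varpi_w$ are bounded in $B^{\sigma+1}$.

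Let $\iota_\theta(\tau)=c_w+\theta(\tau-c_w)$. Testing the equation against $\int_0^1\theta^{\gamma-1}F\circ\iota_\theta\,d\theta$ gives
\[
u_w=\int_0^1\theta^{\gamma-1}(\iota_\theta)_*f_w\,d\theta .
\]
Note that $\|\varphi_Y*(\iota_\theta)_*f\|_{L^1}=\|\varphi_{\theta Y}*f\|_{L^1}$. By \eqref{rows}, the bounded function $n(Y)=\max_{w\in\mathcal C}\|\varphi_Y*u_w\|_{L^1}$ thus satisfies
\[
n(Y)\le Y^{-\gamma}\Phi(Y),\qquad \Phi(Y):=\int_0^Yy^{\gamma-1}\bigl(\gamma_*n(y)+C\ip y^{-\sigma-1}\bigr)dy .
\]
It follows that $(Y^{-\gamma_*}\Phi)'\le CY^{\delta-\sigma-2}$ for $Y\ge1$. Therefore
\[
n(Y)\lesssim Y^{-\delta}\Bigl(1+\int_1^Yy^{\delta-\sigma-2}dy\Bigr)\lesssim Y^{-\min(\delta,\sigma+1/2)}.\qedhere
\]
\end{proof}

\subsection{A kernel bound}
Fix $\epsilon\in(0,\pi/2)$ with $\cos\epsilon>\tau_0$, and an integer $m_0>\nu$.

\begin{prop}\label{zonal}
Let $Z\ge1$. Let $G\in C^\infty([-1,1])$ vanish on $[-1,\cos\epsilon]$ and satisfy $|G^{(j)}|\le Z^j$ for $0\le j\le m_0$. Then
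\[
\Bigl\|\int_0^\pi G(\cos\phi)\cos(\phi\Lambda)\,d\phi\Bigr\|_{L^1(S)\to L^\infty(S)}\lesssim Z^{\nu_*}.
\]
\end{prop}

\begin{proof}
If $\nu=0$, the kernel is a multiple of $G(\ip{\omega,\omega'})$. Let $\nu>0$. By reflection at $\tau=1$, extend $G$ to a $C^{m_0}$ function supported in $[\cos\epsilon,2]$, with the same bounds up to a constant. Let $K$ be the distribution $\tau_+^{-\nu-1}/\Gamma(-\nu)$ times a cutoff equal to $1$ on $[-2,2]$, and put $F=K*G$.

Since $\widehat K$ is a symbol of order $\nu$, the Littlewood--Paley pieces of $F$ satisfy
\[
\|F_j\|_{L^\infty}\lesssim2^{j\nu}\min\bigl(1,(2^{-j}Z)^{m_0}\bigr)\qquad(j\ge0).
\]
In particular $F$ is continuous. It vanishes for $\tau\le\cos\epsilon$, and
\[
G(\tau)=\frac1{\Gamma(\nu)}\int_{-1}^\tau(\tau-\tau')^{\nu-1}F(\tau')\,d\tau'\qquad(|\tau|\le1).
\]
By Fact \ref{FH} and Fubini's theorem, the operator in question has the kernel $c\int F\,d\varpi_{\omega,\omega'}$. Apply Proposition \ref{reg} with $\zeta=1$ on $[\cos\epsilon,1]$. The kernel is bounded by a constant times
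\[
\sum_{j\ge0}2^{-j(\gamma-\gamma_*)}\|F_j\|_{L^\infty}\lesssim\sum_{j\ge0}2^{j\nu_*}\min\bigl(1,(2^{-j}Z)^{m_0}\bigr)\lesssim Z^{\nu_*}.\qedhere
\]
\end{proof}

\section{Strichartz estimates for the operator $L$}\label{s4}

\subsection{Decomposition of the propagator}
Fix a real $\psi\in C_c^\infty(\R_+)$ equal to $1$ on $[1,2]$, and put $T(t)g=\mathcal H(e^{-it\lambda^\beta}\psi g)$. Let $\chi\in C_c^\infty((-\frac{3\pi}4,\frac{3\pi}4))$ be real and equal to $1$ on $[-\frac{2\pi}3,\frac{2\pi}3]$. For $\mu\ge0$ and $z\ge c>0$ we have
\begin{equation}\label{Sch}
J_\mu(z)=\frac1{2\pi}\int\chi(\theta)e^{iz\sin\theta-i\mu\theta}d\theta+E_\mu(z),\qquad |\partial_z^jE_\mu(z)|\le C_{j,l}(\mu+z)^{-l}
\end{equation}
for all $j,l$. To see this, start from Schl\"afli's integral $J_\mu(z)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{z\sinh w-\mu w}dw$. Choose a smooth contour which follows the imaginary axis for $|\Im w|\le\frac{3\pi}4$ and otherwise lies in $\{\Re w\ge0,\ \frac{3\pi}4\le|\Im w|\le\pi\}$. Where $|\Im w|\ge\frac{2\pi}3$,
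\[
\Re\sinh w\le-\tfrac12\sinh\Re w,\qquad|z\cosh w-\mu|\ge\tfrac z2\cosh\Re w+\mu ,
\]
so repeated integration by parts gives \eqref{Sch}.

Write $\chi/2\pi$ as a finite sum of real smooth functions $\chi_j$, $j\ge1$, each supported in a subinterval of $(-\pi,\pi)$ of length less than $\epsilon/b$. Set
\[
T_j^\pm(t)g(s)=1_{s\ge1}\,s^{-b\nu}\iint e^{-it\lambda^\beta}\psi(\lambda)\chi_j(\theta)e^{is\lambda\sin\theta}e^{\mp ib\theta\Lambda}g(\lambda)\,d\theta\,\lambda\,d\lambda .
\]
Then $T=T_0+\sum_jT_j^+$, where $T_0$ accounts for the region $s<1$ and for $E_\mu$. The mirror image $T_j^-$ does not occur in $T$. We attach it in order to make the kernel below even: let $T_j(t)(g,g')=T_j^+(t)g+T_j^-(t)g'$ on $\mathcal G\oplus\mathcal G$.

\subsection{Dispersive estimates for the pieces}

\begin{prop}\label{disp}
If $\nu_*\le b\nu$, then $T_0$ and all $T_j$ satisfy the hypotheses of Fact \ref{KT}, with $d$ as in Theorem \ref{A}.
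\end{prop}

\begin{proof}
\emph{Step 1: the operator $T_0$.} On $\mathcal H_k^m$ its kernel is $e^{-it\lambda^\beta}\psi(\lambda)e_m(s,\lambda)$. All $\lambda$-derivatives of $e_m$ are $O(\ip m^{-l}\ip s^{-l})$ for every $l$. This follows from \eqref{Sch} for $s\ge1$, and from the power series of $J_\mu$ for $s<1$. So $T_0(t)$ is uniformly bounded. Integrating by parts in $\lambda$ and summing over $m$, we see that the kernel of $T_0(t)T_0(t')^*$ is $O(\ip{t-t'}^{-l})$.

\emph{Step 2: boundedness of $T_j$.} On $\mathcal H_k^m$ write $\pm b\Lambda=\mu_0+\mu_1$, with $\mu_0\in\mathbb Z$ and $0\le\mu_1<1$. Expand $\chi_j(\theta)e^{-i\mu_1\theta}=\sum_lc_le^{-il\theta}$ on $(-\pi,\pi)$, so that $\sum|c_l|\lesssim1$ uniformly in $m$. The $\theta$-integral becomes $2\pi\sum_lc_lJ_{\mu_0+l}(s\lambda)$. Each Hankel transform of integer order is unitary, so $T_j(t)$ is uniformly bounded.

\emph{Step 3: reduction to the plane.} We estimate the kernel of $T_j(t)T_j(0)^*$ at $(s,s')$, as an operator from $L^1(S)$ to $L^\infty(S)$. By symmetry we may assume $1\le s'\le s$. Call the two angular variables $\theta$ and $\theta-\phi$, and put
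\[
\xi=\lambda(\sin\theta,\cos\theta),\qquad y(\phi)=(s-s'\cos\phi,\ s'\sin\phi).
\]
The kernel is then
\[
2(ss')^{-b\nu}\int K(y(\phi),\phi)\cos(b\phi\Lambda)\,d\phi,\qquad K(y,\phi)=\int_{\R^2}e^{i\ip{y,\xi}-it|\xi|^\beta}\Psi(\xi,\phi)\,d\xi .
\]
Here $\Psi=\psi(\lambda)^2\chi_j(\theta)\chi_j(\theta-\phi)$ is smooth and compactly supported in $\{\xi\ne0,\ |b\phi|<\epsilon\}$. We shall apply Proposition \ref{zonal} to the function $G$ defined by
\[
G(\cos b\phi)=K(y(\phi),\phi)+K(y(-\phi),-\phi).
\]
An even smooth function $B(\phi)$ on $|b\phi|\le\epsilon$ is a smooth function of $\tau=\cos b\phi$. Its $C^i$-norm in $\tau$ is controlled by its $C^{2i}$-norm in $\phi$, because $B'(\phi)/\phi=\int_0^1B''(v\phi)\,dv$.

Choose $\zeta\in C_c^\infty(\R_+)$ equal to $1$ near $\{\beta\lambda^{\beta-1}:\lambda\in\supp\psi\}$. Put $K_1=\zeta(|y/t|)K$ if $|t|\ge1$, and $K_1=0$ otherwise. Put $K_2=K-K_1$, and split $G=G_1+G_2$ accordingly.

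\emph{Step 4: the non-stationary part.} All derivatives of $K_2$ are $O(\ip t^{-l})$ for every $l$, and those of $y(\phi)$ are $O(s')$. Hence $|G_2^{(i)}|\lesssim\ip t^{-l}s'^{2i}\le\ip t^{-l}(ss')^i$. By Proposition \ref{zonal}, the contribution of $G_2$ is $O(\ip t^{-l}(ss')^{\nu_*-b\nu})=O(\ip t^{-l})$.

\emph{Step 5: the stationary part.} Let $O_v$ be the rotation taking $(1,0)$ to $v/|v|$. Then $K_1(y,\phi)=\widetilde K(|y|,y/|t|,\phi)$, where
\[
\widetilde K(\varrho,v,\phi)=\zeta(|v|)\int e^{i\varrho\xi_1-it|\xi|^\beta}\Psi(O_v\xi,\phi)\,d\xi .
\]
The Hessian of $|\xi|^\beta$ has rank $2\kappa$, where $\kappa=1$ for $\beta\ne1$ and $\kappa=\frac12$ for $\beta=1$. Differentiating $\widetilde K$ only changes the amplitude. So by stationary phase, $\widetilde K$ and all its derivatives are $O(|t|^{-\kappa})$.

If $G_1\ne0$ then $|t|\lesssim s$. Thus $Z:=ss'/|t|\gtrsim1$, and $(1+s'/|t|)^2\lesssim Z$. The function
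\[
B(\varrho,\phi)=\sum_\pm\widetilde K(\varrho,y(\pm\phi)/|t|,\pm\phi)
\]
is even in $\phi$, and each $\phi$-derivative costs a factor $1+s'/|t|$. Hence $|\partial_\varrho^l\partial_\tau^iB|\lesssim|t|^{-\kappa}Z^i$.

We obtain $G_1$ by substituting $\varrho=(s^2+s'^2-2ss'\cos\phi)^{1/2}$. On the support of $G_1$ this is comparable to $|t|\ge1$, so $|\partial_\tau^i\varrho|\lesssim Z^i$ for $i\ge1$. Therefore $|G_1^{(i)}|\lesssim|t|^{-\kappa}Z^i$. By Proposition \ref{zonal}, the contribution of $G_1$ is at most a constant times
\[
(ss')^{-b\nu}|t|^{-\kappa}Z^{\nu_*}=|t|^{-\kappa-b\nu}Z^{\nu_*-b\nu}\lesssim|t|^{-d/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\emph{Sufficiency.} Put $f_j=1_{[2^j,2^{j+1})}(\sqrt L)f$. Proposition \ref{disp} and Fact \ref{KT} give \eqref{StrA} for $f_0$, and dilation gives it for every $f_j$ with the same constant. Hence $u=e^{-itL^{\beta/2}}f$ satisfies
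\[
\|\tau Le^{-\tau L}u\|_{L^pL^q}\lesssim\sum_j\min\bigl(4^j\tau,(4^j\tau)^{-1}\bigr)\|L^{\sigma/2}f_j\| .
\]
Lemma \ref{LP}, Minkowski's inequality and Schur's test now yield \eqref{StrA}.

\emph{Necessity.} Assume \eqref{StrA}. There is a Schwartz function $\varphi$ with $f_0=\int\varphi(t)e^{-itL^{\beta/2}}f_0\,dt$. Hence $\|f_0\|_{L^{q_1}}\lesssim\|f_0\|$ for $q_1=q$, and so for all $q_1\in(2,q]$. Choose $q_1$ with $D(\frac12-\frac1{q_1})<1$. Dilating and summing over $j$, we get
\begin{equation}\label{Sob}
\|f\|_{L^{q_1}}^2\lesssim\|f\|^2+\ip{Lf,f}.
\end{equation}
Let $\omega_0\in S$ attain the maximum defining $\gamma_*$. Let $0\le\chi_0\in C_c^\infty(\R)$ equal $1$ near $0$, and for large $R$ take
\[
f=\chi_0(s-R)\sum_{w\in\mathfrak C}\chi_0(R|\omega-w\omega_0|).
\]
As $f$ is invariant, $\ip{Lf,f}$ is the integral of the bounded function $|\partial_sf|^2+b^2s^{-2}|\nabla_\omega f|^2$. Both $\supp f$ and $\{f\ge1\}$ have measure comparable to $v_R=R^{D-1}R^{-(N-1+2\gamma_*)}$. So \eqref{Sob} gives $v_R^{2/q_1}\lesssim v_R$. Letting $R\to\infty$ forces $D\ge N+2\gamma_*$.

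\emph{The Laguerre group.} For $|t|<\pi/2$,
\[
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
=\begin{pmatrix}1&-\tan t\\0&1\end{pmatrix}\begin{pmatrix}1/\cos t&0\\0&\cos t\end{pmatrix}\begin{pmatrix}1&0\\ \tan t&1\end{pmatrix}.
\]
This identity lifts to $\widetilde{SL(2,\R)}$ by continuity. In the representation of \cite[\S3]{BKO}, the left side acts as $\mathcal I_{k,a}(it)$. The three factors act as a unimodular multiplier, the unitary dilation $s\mapsto s/\cos t$, and $e^{-i(\tan t)L/a}$. If $\frac2p+\frac Dq=\frac D2$, it follows that
\[
\int_{-\pi/2}^{\pi/2}\|\mathcal I_{k,a}(it)f\|_{L^q}^p\,dt=a\int_\R\|e^{-itL}f\|_{L^q}^p\,dt .
\]
So 2) follows from 1) with $\beta=2$.\qed

\section{The uniform resolvent estimate}\label{s5}

From now on $H$ is as in Theorem \ref{B}, and $\A\ne\emptyset$. Implicit constants depend only on $\A$ and $M$. We write
\[
r=|x|,\qquad\omega=x/r,\qquad\nabla^\perp=\nabla-\omega\partial_r,\qquad|u|_1=|u|+|\nabla u| ,
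\]
and $\nabla^P$, $\Delta^P$ for the gradient and Laplacian along $P$. Since $\dim P\ne2$, Hardy's inequality gives
\begin{equation}\label{Hardy}
\||x^P|^{-1}u\|\le2\|\nabla^Pu\|\qquad(u\in H^1_0(\Omega)).
\end{equation}
If $u\in\operatorname{Dom}H$ and $\sigma$ is real, bounded and Lipschitz, then
\begin{equation}\label{IMS}
h(\sigma u)=\Re z\,\|\sigma u\|^2+\|u\nabla\sigma\|^2+\Re\ip{(H-z)u,\sigma^2u}.
\end{equation}

\subsection{Reductions and subsystems}
Let $(H-z)u=Ag$. If $\Re z\le|\Im z|$, pairing with $u$ gives $h(u)\le2\|g\|\|Au\|$, and \eqref{res} follows from (H2) and \eqref{Hardy}. The hypotheses (H1), (H2) and the estimate \eqref{res} are invariant under dilation. So we may assume
\[
z=1+i\kappa,\qquad0<|\kappa|<1 .
\]

Next we smooth the weight. Put $\rho=\sum_{P\in\A}\ip{x^P}^{-1}$. Then
\[
|\nabla\rho|\le\rho,\qquad\ip x^{-1}\le\rho\lesssim\min(1,A),\qquad\|Au\|\lesssim\|\rho u\|_{H^1}.
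\]
Let $W=(H+2)^{-1}$. By \eqref{IMS} with $\sigma=\rho$ and $z=-2$, we have $\|AWf\|\lesssim\|\rho f\|$. Since
\[
(H-z)^{-1}=W+(z+2)W^2+(z+2)^2W(H-z)^{-1}W,
\]
it suffices to prove $\|\rho u\|\lesssim\|g\|$ whenever
\begin{equation}\label{eq}
u\in\operatorname{Dom}H,\qquad(H-z)u=\rho g .
\end{equation}
For such $u$, \eqref{IMS} with $\sigma=\rho$ gives
\begin{equation}\label{S}
\|Au\|+\|\rho|u|_1\|\lesssim\cS:=\|\rho u\|+\|g\| .
\end{equation}

We argue by induction on $n$. For a unit vector $e$ let $\A_e=\{P\in\A:P\perp e\}$. Define $\Omega_e,V_e,h_e,H_e,A_e,\rho_e$ as before, using only the members of $\A_e$. On an open cone $\Gamma_e\subset\{\ip{x,e}>0\}$ around $e$ we have $|x^P|\gtrsim r$ for all $P\notin\A_e$. Thus on $\Gamma_e$ the sets $\Omega$ and $\Omega_e$ agree, and
\begin{equation}\label{cone}
|V-V_e|+A^2-A_e^2\lesssim r^{-2},\qquad\rho-\rho_e\lesssim\ip x^{-1}.
\end{equation}
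Put $D_e=-i\ip{e,\nabla}$. Then $H_e=D_e^2+H^e$, where $H^e$ is a many-body operator on $e^\perp$. Both $H_e$ and $H^e$ satisfy (H2): translate test functions to infinity along $e$, and then spread them out in that direction. The induction hypothesis and the Fourier transform along $e$ give
\begin{equation}\label{ind}
\|A_e(H_e-z')^{-1}A_e\|\lesssim1\qquad(z'\notin\R).
\end{equation}
If $n=1$ then $A_e=0$, so no hypothesis is needed. Only finitely many $e$ will be used.

\subsection{A Morawetz estimate}
For $R\ge1$ put $m=m_R=(R^2+r^2)^{1/2}$ and $Q=\nabla m\cdot\nabla+\frac12\Delta m$. For $u\in\operatorname{Dom}H$ we have
\begin{multline}\label{vir}
\Re\ip{Hu,Qu}=\int\Bigl(\frac{|\nabla^\perp u|^2}{m}+\frac{R^2|\partial_ru|^2}{m^3}-\frac{\Delta^2m}4|u|^2\Bigr)\\
+\sum_P\Re\int V_P\,\bar u\Bigl(\frac{x^P\cdot\nabla u}{m}+\frac{\Delta^Pm}2u\Bigr).
\end{multline}
For $u\in C_c^\infty(\Omega)$ this is an integration by parts. The part of $Q$ acting along $P^\perp$ drops out, because it is skew-symmetric and commutes with $V_P$.

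To pass to $\operatorname{Dom}H$, let $c$ be the Hermitian form on the right of \eqref{vir}. It is bounded on $H^1_0(\Omega)$. The unitary group $U_t=e^{tQ}$ comes from a radial flow, so it preserves $C_c^\infty(\Omega)$ and is strongly continuous on $H^1_0(\Omega)$. By density,
\[
h(U_tu,U_tv)-h(u,v)=2\int_0^tc(U_su,U_sv)\,ds\qquad(u,v\in H^1_0(\Omega)).
\]
Now take $v=U_{-t}u$, divide by $t$, and let $t\to0$.

We introduce three seminorms:
\[
\cL(u)=\|\ip x^{-1}|u|_1\|,\qquad\cM(u)=\|\ip x^{-1/2}\nabla^\perp u\|,\qquad\cB(u)=\sup_{R\ge1}R^{-1/2}\||u|_1\|_{L^2(B_R)}.
\]

\begin{lem}\label{Mor}
If \eqref{eq} holds, then for all $R\ge1$
\begin{equation}\label{MorR}
\int\frac{|\nabla^\perp u|^2}{m_R}+\frac1R\int_{B_R}|u|_1^2\lesssim\cS\,\bigl(\|g\|+\|m_R^{-1}|u|_1\|\bigr).
\end{equation}
In particular $\cM(u)^2+\cB(u)^2\lesssim\cS(\|g\|+\cL(u))\lesssim\cS^2$.
\end{lem}

\begin{proof}
Pairing \eqref{eq} with $u$ gives $|\kappa|\|u\|^2\le\|g\|\cS$ and $h(u)\le\|u\|^2+\|g\|\cS$. So $|\kappa|\|u\|_{H^1}^2\lesssim\|g\|\cS$. Since $\ip{u,Qu}$ is imaginary, \eqref{S} shows that the left side of \eqref{vir} is $O(\|g\|\cS)$.

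We have $|\Delta^Pm|\lesssim m^{-1}$. By (H1) and \eqref{Hardy}, the potential terms are $O(\|Au\|\,\|m^{-1}|u|_1\|)$. Also $|\Delta^2m|\lesssim m^{-3}$ and $\int m^{-3}|u|^2\le\cS\|m^{-1}u\|$. Thus \eqref{vir} bounds the first term of \eqref{MorR}, and also $R^{-1}\int_{B_{2R}}|\nabla u|^2$. Finally, \eqref{IMS} with a cutoff to $B_{2R}$ gives
\[
\int_{B_R}|u|^2\lesssim\int_{B_{2R}}(|\nabla u|^2+R^{-2}|u|^2)+\|g\|\cS ,
\]
which completes \eqref{MorR}.
\end{proof}

\subsection{Transfer from the subsystems}

\begin{prop}\label{transfer}
If \eqref{eq} holds, then $\|\rho u\|\lesssim\cN:=\|g\|+\cL(u)+\cM(u)$.
\end{prop}

\begin{proof}
By \eqref{cone} and compactness of the sphere, it suffices to fix $e$ with $\A_e\ne\emptyset$ and to bound $\rho_eu$ on the part $r\ge4$ of some cone around $e$.

\emph{Step 1: two tools.} By \eqref{ind}, and by \eqref{S} and Lemma \ref{Mor} applied to $H_e$, the function $v=(H_e-\bar z)^{-1}\rho_e\phi$ satisfies
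\begin{equation}\label{dual}
\|A_ev\|+\cL(v)+\cM(v)+\cB(v)\lesssim\|\phi\| .
\end{equation}
Next, let $\theta$ be a function on $\R$ which lies in $L^2$ with all its derivatives. Then $\theta(D_e)$ is a convolution along $e$ whose kernel has finite absolute moments of all orders. So it is bounded on every space $\ip x^sL^2$, and
\begin{equation}\label{comm}
\|[\sigma,\theta(D_e)]f\|\lesssim\|\ip x^{-1}f\|\qquad\text{if }|\nabla\sigma|\lesssim\ip x^{-1}.
\end{equation}
It commutes with $H_e$ and $\rho_e$.

\emph{Step 2: localization.} By a conic cutoff we mean a smooth function with values in $[0,1]$, zero for $r\le1$ and independent of $r$ for $r\ge2$. Take one, $\chi$, supported in $\Gamma_e$ and equal to $1$ for $r\ge2$ and $\omega$ near $e$. For some small $\delta>0$, the part $r\ge2$ of $\supp\nabla\chi$ lies in
\[
\Sigma=\{r\ge2,\ |\ip{\omega,e}|\le1-4\delta\}.
\]
There $\nabla\chi\cdot\nabla u=\nabla\chi\cdot\nabla^\perp u$. By \eqref{cone}, the function $w=\chi u\in\operatorname{Dom}H_e$ therefore satisfies
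\begin{equation}\label{weq}
(H_e-z)w=\rho_eg_1+\ip x^{-1}g_2+\ip x^{-1/2}g_3,\qquad\|g_i\|\lesssim\cN,\quad\supp g_3\subset\Sigma .
\end{equation}
Also $\cL(w)+\cM(w)\lesssim\cN$.

Choose $\theta_0\in C_c^\infty((-1+\frac\delta2,1-\frac\delta2))$ with values in $[0,1]$ and equal to $1$ on $[-1+\delta,1-\delta]$. We split $w$ into a slow part $w_0=\theta_0(D_e)w$ and a fast part $w_1=w-w_0$.

\emph{Step 3: the fast part.} Let $\|\phi\|=1$ and $v=(H_e-\bar z)^{-1}\rho_e(1-\theta_0(D_e))\phi$. Then $\ip{\rho_ew_1,\phi}=\ip{(H_e-z)w,v}$. By \eqref{dual}, the terms $g_1$ and $g_2$ contribute $O(\cN)$. For $g_3$ it is enough to show $\|\sigma v\|\lesssim1$. Here $\sigma=\ip x^{-1/2}\chi_1$, and $\chi_1$ is a conic cutoff equal to $1$ on $\Sigma$ and supported in $|\ip{\omega,e}|\le1-3\delta$.

Take a smooth $\theta_1$ with $\theta_1(\tau)=1/\tau$ for $|\tau|\ge1-\delta$ and $|\theta_1|\le(1-2\delta)^{-1}$. Then $v=\theta_1(D_e)D_ev$. Moreover $|D_ev|\le|\ip{\omega,e}||\partial_rv|+|\nabla^\perp v|$. So \eqref{comm} and \eqref{dual} give
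\[
(1-2\delta)\|\sigma v\|\le\|\sigma D_ev\|+C\le(1-3\delta)\|\sigma\nabla v\|+C .
\]
On the other hand $\int|V_e||v|^2\lesssim\|A_ev\|^2\lesssim1$. So \eqref{IMS} for $H_e$ gives $\|\sigma\nabla v\|\le\|\sigma v\|+C$. Together these yield $\delta\|\sigma v\|\le C$. Hence $\|\rho_ew_1\|\lesssim\cN$.

\emph{Step 4: the slow part decays near the axis.} By Step 1 and \eqref{weq},
\begin{equation}\label{w0eq}
(H_e-z)w_0=\rho_eg_4+\ip x^{-1/2}g_5,\qquad\|g_4\|+\|g_5\|+\cL(w_0)+\cM(w_0)\lesssim\cN .
\end{equation}
For $\cM(w_0)$, apply \eqref{comm} to the coefficients of the vector fields $\ip x^{-3/2}(x_i\partial_j-x_j\partial_i)$.

Let $\chi_2$ be a conic cutoff supported in $|\omega-e|\le\delta'$, where $\delta'<\frac12$, and equal to $1$ for $r\ge2$ and $\omega$ near $e$. Put $y=\ip x^{-1/2}\chi_2w_0$, and let $\nabla'$ be the gradient along $e^\perp$. We can write $D_ew_0=\theta_2(D_e)w_0$ with $\theta_2\in C_c^\infty$ and $|\theta_2|\le1-\frac\delta4$. Also $|\nabla'y|\le\delta'|\nabla y|+|\nabla^\perp y|$. Hence
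\[
\|D_ey\|\le(1-\tfrac\delta4)\|y\|+C\cN,\qquad\|\nabla'y\|\le2\delta'\|D_ey\|+C\cN .
\]
Every $P\in\A_e$ lies in $e^\perp$. So \eqref{IMS}, \eqref{w0eq} and \eqref{Hardy} give
\[
\|y\|^2\le h_e(y)+C\cN^2\le\|D_ey\|^2+C_1^2\|\nabla'y\|^2+C\cN^2,\qquad C_1^2=1+4M\#\A .
\]
Fix $\delta'$ with $(1-\frac\delta4)(1+2C_1\delta')<1$. Then $\|y\|_{H^1}\lesssim\cN$.

\emph{Step 5: dyadic summation.} Choose $\eta\in C_c^\infty(\R^n)$ supported in $\{r\ge2,\ \chi_2=1\}$ and equal to $1$ for $4\le r\le8$ and $\omega$ near $e$. Put $\eta_j=\eta(2^{-j}\cdot)$ for $j\ge0$. By \eqref{w0eq} and Step 4,
\[
(H_e-z)(\eta_jw_0)=\rho_e\eta_jg_4+G_j,\qquad\supp G_j\subset B_{C2^j},\qquad\sum_j2^j\|G_j\|^2\lesssim\cN^2 .
\]
Pairing with the function $v$ in \eqref{dual} gives $\|\rho_e\eta_jw_0\|\lesssim\|\eta_jg_4\|+2^{j/2}\|G_j\|$. We square and sum over $j$. This bounds $\rho_ew_0$ by $C\cN$ on the part $r\ge4$ of a cone around $e$. With Step 3, the proposition follows.
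\end{proof}

\subsection{Absence of positive eigenvalues}

\begin{prop}\label{noeig}
If $u\in\operatorname{Dom}H$ and $Hu=u$, then $u=0$.
\end{prop}

\begin{proof}
For a parameter $\ell\ge1$ put
\[
\varphi(r)=\frac{(\ell/r)^{1/2}}{2(1+r/\ell)},\qquad F(r)=\int_0^r\varphi,\qquad E=1+\varphi^2 .
\]
The weight $F$ is bounded, so no decay of $u$ is needed. With $s=r/\ell$ we have $r\varphi'/\varphi=-\frac12-\frac s{1+s}$ and $s\varphi^2\le\frac14$. Hence, uniformly in $\ell$,
\begin{equation}\label{wt}
E+r\varphi\varphi'\ge E/2,\qquad|\Delta F|\lesssim\varphi/r,\qquad|E'|\lesssim E/r .
\end{equation}
Let $R_0$ be large, and let $\zeta$ be a smooth cutoff equal to $0$ for $r\le R_0$ and to $1$ for $r\ge2R_0$. Then $w=e^F\zeta u\in\operatorname{Dom}H$ satisfies
\begin{equation}\label{conj}
(H-E)w=f-2\varphi\partial_rw-(\Delta F)w,\qquad f=e^F[-\Delta,\zeta]u .
\end{equation}
Put $X^2=\int(E|w|^2+r\varphi|\partial_rw|^2)$. Since $2\varphi\partial_r+\Delta F$ is skew-symmetric,
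\begin{equation}\label{en}
h(w)=\int E|w|^2+\Re\ip{f,w},\qquad\|w\|_{H^1}\lesssim X+\|f\| .
\end{equation}

\emph{Step 1: the virial identity.} By \eqref{conj}, $\ip x(H-1)w\in L^2$. Apply \eqref{vir} to $w$, use $\Re\ip{w,Qw}=0$, multiply by $R$, and let $R\to\infty$. This gives
\[
\Re\ip{(H-1)w,\ r\partial_rw+\tfrac n2w}=h(w)+O(\|Aw\|\|\nabla w\|).
\]
We insert \eqref{conj} and \eqref{en}. The term $\varphi^2w$ on the left contributes $-\int r\varphi\varphi'|w|^2$. The lower order terms are bounded by a constant times $\int(\varphi|w||\partial_rw|+\varphi|w|^2/r)\lesssim R_0^{-1/2}X^2$. With \eqref{wt} we obtain
\begin{equation}\label{X}
\begin{split}
\tfrac12X^2&\le\int\bigl((E+r\varphi\varphi')|w|^2+2r\varphi|\partial_rw|^2\bigr)\\
&\lesssim R_0^{-1/2}X^2+\bigl(\|Aw\|+R_0\|f\|\bigr)\bigl(X+\|f\|\bigr).
\end{split}
\end{equation}

\emph{Step 2: $Aw$ is small.} By \eqref{ind} and Fact \ref{Kato} (ii), for $v\in\operatorname{Dom}H_e$, $E_0\in\R$ and $\eta>0$,
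\begin{equation}\label{quasi}
\|A_ev\|^2\lesssim\eta\|v\|^2+\eta^{-1}\|(H_e-E_0)v\|^2 .
\end{equation}
Take a smooth partition $\sum_i\zeta_i^2=1$ adapted to a lattice of mesh $R_0^{1/2}$. If $R_0$ is large, each $\supp\zeta_i$ that meets $\{r\ge R_0\}$ lies in a cone $\Gamma_{e_i}$ from a fixed finite family. On it $E=E_i(1+O(R_0^{-1/2}))$ for a constant $E_i\ge1$. Using \eqref{conj}, \eqref{cone}, \eqref{en} and $\varphi^2/E\le r\varphi/R_0$ on $\supp w$, we find
\[
\sum_iE_i^{-1}\|(H_{e_i}-E_i)(\zeta_iw)\|^2\lesssim\|f\|^2+R_0^{-1}X^2 .
\]
Apply \eqref{quasi} to $\zeta_iw$ with $\eta=R_0^{-1/2}E_i$, sum over $i$, and use \eqref{cone}. The result is
\[
\|Aw\|^2\lesssim R_0^{-1/2}X^2+R_0^{1/2}\|f\|^2 .
\]

\emph{Step 3.} We insert this in \eqref{X} and fix $R_0$ large, independently of $\ell$. Then $\|w\|\le X\le C\|f\|$, and so
\[
e^{F(3R_0)}\|u\|_{L^2(r\ge3R_0)}\le Ce^{F(2R_0)}\|u\|_{H^1}.
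\]
As $\ell\to\infty$ we have $F(3R_0)-F(2R_0)\to\infty$. Thus $u=0$ for $r\ge3R_0$. Each component of $\Omega$ is an open cone on which $V$ is locally bounded. Classical unique continuation gives $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let \eqref{eq} hold. Proposition \ref{transfer} and Lemma \ref{Mor} give $\cS\lesssim\|g\|+\cL(u)$ and $\cB(u)\lesssim\cS$. By a dyadic decomposition and \eqref{IMS},
\[
\cL(u)\lesssim R^{-1/2}\cB(u)+\|u\|_{L^2(B_{2R})}+\|g\| .
\]
Taking $R$ large, we get for some $R_1=R_1(\A,M)$
\begin{equation}\label{apriori}
\|\rho u\|\lesssim\|g\|+\|u\|_{L^2(B_{R_1})}.
\end{equation}

Suppose that the last term cannot be removed. Then there are potentials $V^{(j)}$ satisfying (H1) and (H2), numbers $\kappa_j$, and solutions of \eqref{eq} with $\|\rho u_j\|=1$ and $\|g_j\|\to0$. By \eqref{apriori}, $\|u_j\|_{L^2(B_{R_1})}$ stays away from $0$. Since $|\kappa_j|\|u_j\|^2\le\|g_j\|$, we have $\kappa_j\to0$.

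Put $\beta(R)=\limsup_j\||u_j|_1\|_{L^2(B_R)}$. The numbers $\cB(u_j)$ are bounded, so $\beta(R)\lesssim R^{1/2}$, and we may pass to the limit in \eqref{MorR}:
\[
\beta(R)^2\le C_0\Bigl(\sum_{l\ge0}4^{-l}\beta(2^lR)^2\Bigr)^{1/2}\qquad(R\ge1).
\]
Thus a bound $\beta(R)\le KR^s$ with $s\le\frac12$ improves to $\beta(R)\le(2C_0K)^{1/2}R^{s/2}$. Iterating, we get $\beta\le2C_0$.

Pass to a subsequence along which $|y|^2V_P^{(j)}(y)$ converges weak-$*$ in $L^\infty(P)$ for every $P$, and $u_j\to u$ weakly in $H^1_{\rm loc}(\R^n)$ and strongly in $L^2_{\rm loc}(\R^n)$. The limit potential satisfies (H1) and (H2). We have $u\ne0$, and $u\in H^1_0(\Omega)$ because $\beta$ is bounded. Testing against $C_c^\infty(\Omega)$ shows that $u$ is an eigenfunction of the limit operator with eigenvalue $1$. This contradicts Proposition \ref{noeig}. So \eqref{res} holds, and the induction is complete.

The smoothing estimate now follows from Fact \ref{Kato}, for both $H$ and $H_0$. Since
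\[
\Bigl|\frac d{dt}\ip{e^{-itH}f,e^{-itH_0}g}\Bigr|\le M\|Ae^{-itH}f\|\,\|Ae^{-itH_0}g\|,
\]
the operators $e^{itH}e^{-itH_0}$ and their adjoints converge strongly. Hence the limits are unitary.\qed

\section{Strichartz estimates for many-body Hamiltonians}\label{s6}

\subsection{A retarded estimate for the free equation}

\begin{lem}\label{ret}
Let $P\ne0$ be a subspace of $\R^n$, and let $(p,q)$ be as in Theorem \ref{C} 1). If $F$ is supported in a bounded time interval, then $u(t)=\int_{s<t}e^{i(t-s)\Delta}F(s)\,ds$ satisfies, with a constant independent of the interval,
\[
\|u\|_{L^pL^q}\lesssim\|(-\Delta^P)^{-1/2}F\|_{L^2L^2}+\|x^PF\|_{L^2L^2}.
\]
\end{lem}

\begin{proof}
Decompose the frequency $\xi^P$ smoothly into dyadic shells and finitely many sectors, each contained in a half-space $\ip{\xi,e}>0$ with $e\in P$, $|e|=1$. Fix a sector, and write $x=(y,x')$ with $y=\ip{x,e}$. For the dyadic pieces $F_j$, the sum $\sum_j(4^{-j}\|F_j\|^2+\|yF_j\|^2)$ is controlled by the square of the right side. By the Littlewood--Paley inequality and scaling, it suffices to prove $\|u\|_{L^pL^q}\lesssim\|\ip yF\|_{L^2L^2}$ when the $y$-frequency of $F$ lies in a fixed compact subset of $\R_+$.

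In that case $F=\int\check\psi(y-y_0)F(t,y_0,x')\,dy_0$ with a fixed $\psi\in C_c^\infty(\R_+)$. Since $\|F\|_{L^1_yL^2_{t,x'}}\lesssim\|\ip yF\|_{L^2L^2}$, we may assume $F=\check\psi(y)f(t,x')$ with $\|f\|=1$. Then
\[
u=\int_{s<t}K(t-s,y)\,e^{i(t-s)\Delta_{x'}}f(s)\,ds,\qquad K(t,y)=e^{it\partial_y^2}\check\psi(y).
\]
Let $v$ be the same integral over all $s\in\R$. It is a free solution, and $\|v(0)\|\lesssim1$ by Plancherel's theorem. So $\|v\|_{L^pL^q}\lesssim1$ by the free Strichartz estimates \cite{KT}.

The difference $u-1_{y>0}v$ involves $K(T,y)$ only where $Ty\le0$. There the phase is not stationary, and $|K|+|\partial_TK|\lesssim\ip T^{-3}\ip y^{-2}$. Writing $K$ as the integral of $\partial_TK$ from $\pm\infty$, we get
\[
|u-1_{y>0}v|\lesssim\int_\R\ip T^{-3}|w_T|\,dT,\qquad w_T=\ip y^{-2}\int_{t-T}^te^{i(t-s)\Delta_{x'}}f(s)\,ds .
\]
Both $w_T$ and $(i\partial_t+\Delta)w_T$ have $L^2L^2$-norm $O(\ip T)$. Apply Duhamel's formula and the free estimate on unit time intervals, and sum using $p\ge2$. This gives $\|w_T\|_{L^pL^q}\lesssim\ip T$, and the lemma follows.
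\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\mathfrak C$ be the Coxeter group of the root system, trivial if $\A$ contains no lines. Subspaces of codimension at least three have zero capacity, so $H_0$ is the Dirichlet Laplacian on the union of the chambers. On each chamber, skew-invariant extension to $\R^n$ carries $H_0$ to $-\Delta$.

1) Let $f\in\operatorname{Dom}H$ and $u=e^{-itH}f$. Let $\tilde u$ be the skew-invariant extension of $u$ from one chamber. Then $(i\partial_t+\Delta)\tilde u$ is the skew-invariant extension of $Vu$. This is a finite sum of terms $F=|x^{P'}|^{-1}G$, where $P'=wP$ with $w\in\mathfrak C$, $P\in\A$, and
\[
\|G\|_{L^2L^2}\lesssim\|Au\|_{L^2L^2}\lesssim\|f\|
\]
by Theorem \ref{B}. When $P=\R\alpha$ we group $w$ with $wr_\alpha$, so that $F$ is odd in $x^{P'}$ and is defined as a principal value. In all cases Hardy's inequality and duality give $\|(-\Delta^{P'})^{-1/2}F\|\lesssim\|G\|$. Duhamel's formula and Lemma \ref{ret} now bound $\tilde u$ in $L^p([0,T];L^q)$, uniformly in $T$. Negative times follow by complex conjugation, and general $f$ by density.

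2) By Fact \ref{Kato} (iii), $\|AH^{-1/4}1_I(\sqrt H)\|^2\lesssim|I|$ when $I$ lies in a dyadic interval. By orthogonality the same holds for all $I$. Hence $u=e^{it\sqrt H}f$ satisfies $\|Au\|_{L^2L^2}\lesssim\|H^{1/4}f\|$, and likewise for $H_0$. Duhamel's formula reads
\[
u=\cos(t\sqrt{H_0})f+i\frac{\sin(t\sqrt{H_0})}{\sqrt{H_0}}\sqrt Hf-\int_0^t\frac{\sin((t-s)\sqrt{H_0})}{\sqrt{H_0}}Vu(s)\,ds .
\]
The forms of $H$ and $H_0$ are comparable, so the norms $\|H^{\pm1/4}\cdot\|$ and $\|H_0^{\pm1/4}\cdot\|$ are equivalent. The free wave estimates \cite{KT} therefore bound the first two terms. By the dual smoothing estimate for $H_0$,
\[
\Bigl\|\int_\R e^{\pm is\sqrt{H_0}}H_0^{-1/4}AG(s)\,ds\Bigr\|\lesssim\|G\|_{L^2L^2}.
\]
We have $Vu=AG$ with $|G|\le MA|u|$. As $p>2$, the free estimates and the Christ--Kiselev lemma \cite{CK} bound the third term.\qed

\end{document}
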